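\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}
\usepackage[top=21mm,bottom=23mm,left=22mm,right=22mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The number of graphs with no even decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is even-decomposable if it can be reduced to nothing by deleting independent sets, with the number of edges even at every stage. Janzer and Yip proved that only an $e^{-\Omega(n^2)}$ proportion of the $n$-vertex graphs with an even number of edges lack this property. We count the exceptions asymptotically and describe their typical structure. With $h=\lfloor n/2\rfloor$, there are $(1+o(1))\binom nh2^{\binom h2}$ of them if $n$ is even, and $(n+o(n))\binom nh2^{\binom h2}$ if $n$ is odd. We also find the exponent of the corresponding probability in $G(n,p)$ for every fixed $p$, and show that even-decomposability has a sharp threshold at $p=1-1/n$.

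The same tools give, for every fixed $p$, an asymptotic formula for the probability that $G(n,p)$ is not even-degenerate. This answers a question of Chao, Dong and Xu.
\end{abstract}

\section{Introduction}

Write $G_1+G_2$ for the symmetric difference of two graphs on $[n]$. In his work on graph codes, Alon \cite{Alon} asked how large a family of graphs closed under this operation can be if no member is a copy of a fixed graph $H$ together with isolated vertices. He related this to the least number $r_H(n)$ of colours in an edge-colouring of $K_n$ in which every copy of $H$ uses some colour an odd number of times. Versteegen \cite{V} showed that $r_H(n)$ grows polynomially whenever $H$ has the following property.

\begin{df}[Even-decomposable graphs]
A graph $G$ is \emph{even-decomposable} if there are sets $V(G)=V_0\supset V_1\supset\dots\supset V_k=\emptyset$ such that every $V_i$ spans an even number of edges and every $V_i\setminus V_{i+1}$ is independent. It is \emph{even-non-decomposable} if $e(G)$ is even and no such sets exist.
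\end{df}

Versteegen proved that $G(n,1/2)$ is even-non-decomposable with probability $e^{-\Omega(\sqrt{\log n})}$. The best bound so far, which he had conjectured, is due to Janzer and Yip.

\begin{thm}[Janzer and Yip \cite{JY}]\label{thm:JY}
The probability that $G(n,1/2)$ is even-non-decomposable is $e^{-\Omega(n^2)}$.
\end{thm}

Our main result determines this probability up to a factor $1+o(1)$. Throughout the paper $h=\lfloor n/2\rfloor$, and $K_Q$ is the graph whose edges are the pairs inside $Q$.

\begin{thm}\label{thm:count}
The number of even-non-decomposable graphs on $[n]$ is
\[
(1+o(1))\,\nu_n\binom nh2^{\binom h2},\qquad\text{where }\nu_n=\begin{cases}1&\text{if $n$ is even,}\\ n&\text{if $n$ is odd.}\end{cases}
\]
Almost all of them have the form $K_Q+H$, where $|Q|\ge 2h$ and $H$ either has $h$ non-isolated vertices, or has $h+1$ non-isolated vertices and all degrees even.
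\end{thm}

In particular, the probability in Theorem \ref{thm:JY} is $2^{-3n^2/8+O(n)}$. Janzer and Yip proved their bound for all $p\in[10^{-6},1-10^{-6}]$. We find the exponent for every fixed $p$. Its form changes at the root $p\approx0.4503$ of $p^3=(1-p)^4$.

\begin{thm}\label{thm:exponent}
For fixed $p\in(0,1)$ and $G\sim G(n,p)$,
\[
\PP(G\text{ is even-non-decomposable})=\max\{p^{3/4},1-p\}^{\binom n2+o(n^2)}.
\]
\end{thm}

Versteegen \cite{V} also asked for the least $p$ at which $G(n,p)$, conditioned on having an even number of edges, is even-non-decomposable with probability at least $1/2$. Janzer and Yip showed that it lies between $1-10^5/n$ and $1-10^{-1}/n$. It turns out that only the number of non-edges matters.

\begin{thm}\label{thm:threshold}
Let $p=p(n)$ be arbitrary and let $G\sim G(n,p)$. With high probability, $G$ is even-decomposable if and only if $e(G)$ is even and $G$ has at least $h$ non-edges.
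\end{thm}

By the local limit theorem for the binomial distribution, at $p=1-1/n+x\sqrt2\,n^{-3/2}$ the conditional probability therefore tends to $\Phi(x)$, where $\Phi$ is the standard normal distribution function. So the answer to Versteegen's question is $1-1/n+o(n^{-3/2})$.

Following a question of Alon, Janzer and Yip also considered deleting one vertex at a time.

\begin{df}[Even-degenerate graphs]
A graph is \emph{even-degenerate} if it can be reduced to at most two vertices by repeatedly deleting a vertex whose current degree is even.
\end{df}

They proved that $G(n,1/2)$ fails to be even-degenerate with probability $e^{-\Theta(n)}$. For general fixed $p$, Chao, Dong and Xu \cite{CDX} obtained the upper bound $e^{-\Omega(n^{1/2-\alpha})}$ for every $\alpha>0$, and asked for the correct asymptotics. These are as follows.

\begin{thm}\label{thm:degenerate}
Fix $p\in(0,1)$, and let $q=1-p$ and $G\sim G(n,p)$. Then
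\[
\PP(G\text{ is not even-degenerate})=(1+o(1))\Big(\frac{n^2}{4}pq^{2n-4}+\alpha_n\Big),
\]
where $\alpha_n=2^{1-n}$ for even $n$ and $\alpha_n=nq^{n-1}2^{2-n}$ for odd $n$.
\end{thm}

For $p=1/2$ this is $(2+o(1))2^{-n}$ when $n$ is even and $(2+o(1))n^24^{-n}$ when $n$ is odd.

\textbf{Organization of the paper.} Section \ref{sec:dec} concerns even-decomposability. Subsection \ref{sec:prelim} contains basic lemmas and an outline, and Subsection \ref{sec:exponent} proves Theorem \ref{thm:exponent}. In Subsection \ref{sec:order} we prove a result on vertex orderings of quasirandom graphs. Theorems \ref{thm:count} and \ref{thm:threshold} are proved in Subsections \ref{sec:uniform} and \ref{sec:threshold}, and Theorem \ref{thm:degenerate} in Section \ref{sec:deg}.

\textbf{Notation.} A vertex is \emph{even} or \emph{odd} according to its degree. During a deletion process, degrees and vertex sets refer to what remains. We write $P$ for the path with four vertices, which is isomorphic to its complement. A deterministic statement containing $o(\cdot)$ or $\Omega(\cdot)$ concerns a sequence of graphs and is asserted for large $n$. As it holds for every such sequence, its error terms are uniform. We omit inessential roundings.

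\section{Even-decomposable graphs}\label{sec:dec}

\subsection{Preliminaries}\label{sec:prelim}

An independent set that meets an even number of edges splits into even vertices and pairs of odd vertices. So $G$ is even-decomposable exactly when it can be emptied by steps that delete one even vertex or two non-adjacent odd vertices. As in \cite{JY}, a sequence of such steps is an \emph{admissible removal}. In this section, ``remove'' always refers to an admissible removal. A removal is \emph{inside} $S$ if it deletes only vertices of $S$.

Parts (i) and (ii) of the next lemma come from \cite[Lemma 2.4, Remark 2.5 and the proof of Lemma 2.6]{JY}, and (iii) is a variant of \cite[Lemma 2.6]{JY}.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(i)] Removing greedily inside any set reduces it to a clique of odd vertices. A $K_4$-free graph with an even number of edges is even-decomposable.
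\item[(ii)] If $x$ is an even neighbour or an odd non-neighbour of $v$, then some removal inside $\{v,x\}$ deletes $v$.
\item[(iii)] If $R$ induces $P$ and $v\notin R$, then some removal inside $R\cup\{v\}$ deletes $v$.
\end{enumerate}
\end{lem}

\begin{proof}
The first statement of (i) is immediate. The second follows because a complete graph with odd degrees and an even number of edges has order divisible by $4$. In (ii) we may assume that $v$ is odd. We then remove $x$ followed by $v$, or the pair $\{x,v\}$.

Suppose that (iii) fails. By (ii), after any removal inside $R$, a vertex of $R$ is odd exactly when it is adjacent to $v$. So no removal inside $R$ changes the parity of a surviving vertex of $R$. But removing an even vertex of $R$ does so, and if there is none, then removing the two ends of the path does so.
\end{proof}

Janzer and Yip observed that a graph is not even-decomposable if more than $n/2+1$ of its vertices are adjacent to all others. We need an exact and more general form of this obstruction.

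\begin{lem}\label{lem:obstruction}
Let $G=K_Q+H$ and $d=\lfloor|Q|/2\rfloor\ge1$. Then $G$ is not even-decomposable if $e(H)<d$, or if $H$ has at most $d$ non-isolated vertices, or if $H$ has $d+1$ non-isolated vertices and all degrees even.
\end{lem}

\begin{proof}
Take an even decomposition $(V_i)$ whose steps delete at most two vertices. Then
\[
e(H[V_i])\equiv\binom{|Q\cap V_i|}2\equiv\lfloor|Q\cap V_i|/2\rfloor\pmod 2.
\]
The last quantity falls from $d$ to $0$ by at most one per step, so $d$ steps delete an odd number of edges of $H$. Order the vertices compatibly with the steps. At least $d$ vertices then have an odd number of later neighbours in $H$, and so $e(H)\ge d$. The last non-isolated vertex of $H$ is not among these vertices. If all degrees of $H$ are even, neither is the first.
\end{proof}

\begin{lem}\label{lem:twins}
Let $C$ be a clique disjoint from a set $Z$. There is a removal inside $C\cup Z$ whose survivors in $C$ all have the same neighbours in the original set $Z$.
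\end{lem}

\begin{proof}
Remove greedily inside $C$, so that its vertices are odd. If some $z\in Z$ has both a neighbour and a non-neighbour in $C$, delete $z$ by Lemma \ref{lem:basic}(ii), using the non-neighbour. The former neighbours of $z$ in $C$ now differ in parity from its non-neighbours, and removals inside $C$ preserve this. After another greedy removal inside $C$, at most one of the two kinds survives. Repeat for as long as possible.
\end{proof}

\begin{lem}\label{lem:paths}
If $e(G)$ is even and $\overline G$ is the disjoint union of $\ell$ copies of $P$ and $i\le2\ell$ isolated vertices, then $G$ is even-decomposable.
\end{lem}

\begin{proof}
We describe the removals in $\overline G$. If $i$ is odd, remove an isolated vertex. So assume that $i$ is even, and take a path $abcd$. If $i\ge2$, remove in turn $a$, an isolated vertex, $b$, an isolated vertex, $c$ and $d$. This lowers $i$ by $2$. If $i=0$, remove $a$ and then $c$, which gives $i=2$. Once every path has been used, at most two vertices remain, and Lemma \ref{lem:basic}(i) applies.
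\end{proof}

\begin{df}
A graph $W$ is an \emph{$L$-absorber} if every graph that has an even number of edges, and consists of an induced copy of $W$ and at most $L$ other vertices, is even-decomposable.
\end{df}

\begin{lem}\label{lem:absorber}
For every $L$ there are three $L$-absorbers such that only $2^{o(n^2)}$ graphs on $[n]$ contain none of them as an induced subgraph.
\end{lem}

\begin{proof}
By the theorem of Alekseev \cite{Ale} and Bollob\'as and Thomason \cite{BT}, a hereditary class has $2^{o(n^2)}$ members on $[n]$ if it omits some bipartite graph, some split graph and some complement of a bipartite graph. We give an absorber of each kind. Each contains $L$ disjoint induced copies of $P$, which we first use to delete the extra vertices by Lemma \ref{lem:basic}(iii).

The bipartite absorber is the disjoint union of $L$ copies of $P$. What remains of it is $K_4$-free.

The split absorber is a clique $\{v_0,\dots,v_{2L}\}$ with $2L$ leaves attached to $v_0$ and one leaf attached to each other $v_i$. The copies of $P$ are formed by $v_1,\dots,v_{2L}$ and their leaves. After using them, delete each remaining $v_i$ with $i\geq 1$ by Lemma \ref{lem:basic}(ii), using a leaf of $v_0$. A forest remains.

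The third absorber is the complement of $3L$ disjoint copies of $P$. After using $L$ copies, reduce their remains greedily to a clique and apply Lemma \ref{lem:paths}.
\end{proof}

\textbf{Proof strategy.} We keep the idea from \cite{JY} of setting aside gadgets that destroy the clique left by greedy removal. Our gadgets destroy almost one clique vertex for each of their own vertices, and the edges at the vertices they do not cover can be described with very few bits. In an even-non-decomposable graph they can thus cover at most about half of the vertices, which gives Theorem \ref{thm:exponent}. For Theorem \ref{thm:count} we deduce that a typical even-non-decomposable graph is $K_Q+H$, where $H$ is quasirandom on about $n/2$ vertices and empty elsewhere. For such graphs we prove a near-converse of Lemma \ref{lem:obstruction}.

\subsection{Fixed edge probability}\label{sec:exponent}

In this subsection we prove Theorem \ref{thm:exponent}. We always assume that $0<\eps\le1/10$.

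\begin{df}
A \emph{$(k,\eps)$-gadget} is a pair $(B,Z)$ of disjoint vertex sets with $|B|\le k$ and $|Z|+2\le\eps|B|$, such that $B$ is a clique or an independent set, and no two vertices of $B$ have the same neighbours in $Z$.
\end{df}

\begin{lem}\label{lem:gadget}
Let $(B,Z)$ be a $(k,\eps)$-gadget. Let $C$ be a clique of $3k$ other vertices, all with the same parity and the same neighbours in $B\cup Z$. Suppose that $b$ vertices of $B$ are non-adjacent to $C$. Then some removal inside $B\cup Z\cup C$ deletes at least $(1-2\eps)|B|+b$ vertices of $C$ and leaves at most $\eps|B|$ vertices of $B\cup Z$.
\end{lem}

\begin{proof}
Let $B_1$ consist of the vertices of $B$ adjacent to $C$, and let $B_2=B\setminus B_1$. The vertices of $C$ will always have equal parity. Repeatedly perform the first available step in the following list.
\begin{enumerate}
\item If the vertices of $C$ are even, remove one of them.
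\item If $B_1$ has vertices of both parities, remove an even one, and then a vertex of $C$.
\item If $B_2$ has vertices of both parities, remove an odd one together with a vertex of $C$, and then another vertex of $C$.
\item If some $z\in Z$ has a neighbour and a non-neighbour in the same set $B_i$, delete $z$ by Lemma \ref{lem:basic}(ii), using one of them. This is possible since they have equal parity.
\end{enumerate}
Steps 1--3 leave the vertices of $C$ odd. So Step 1 occurs at most $|Z|+1$ times, and $C$ is never exhausted.

Suppose that $u$ and $v$ survive in the same $B_i$. Whether their parities agree changes only when we delete a vertex of $Z$ adjacent to exactly one of them. Their parities agree before every Step 4 and at the end, so no such vertex was deleted. No such vertex survives either, which contradicts the definition of a gadget. Hence at most two vertices of $B$ survive, and at most $|Z|+2$ vertices of $B\cup Z$. Also, all but $|Z|+2$ vertices of $B$ at most are deleted in Steps 2 and 3, which gives the bound for $C$.
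\end{proof}

Put $L(k)=3k4^k+2k$.

\begin{lem}\label{lem:finish}
Suppose that $e(G)$ is even and that $V(G)$ is partitioned into an induced $L(k)$-absorber, $(k,\eps)$-gadgets $(B_i,Z_i)$, and a set $U$ with $|U|\le(1-3\eps)\sum_i|B_i|$. Then $G$ is even-decomposable.
\end{lem}

\begin{proof}
For each $i$ in turn, reduce $U$ greedily to a clique of odd vertices. If $|U|\ge3k4^k$, then $3k$ of its vertices have the same neighbours in $B_i\cup Z_i$, and we apply Lemma \ref{lem:gadget} to them. In either case, add the remains of $B_i\cup Z_i$ to $U$. The new size of $U$ is at most $\max\{|U|-(1-3\eps)|B_i|,L(k)\}$. So at the end $|U|\le L(k)$, and the absorber completes the decomposition.
\end{proof}

\begin{df}
A \emph{$\delta$-template} consists of disjoint sets $X_1,X_2,C\subseteq[n]$ with
\begin{equation}\label{eq:template}
|C|\ge|X_1|+2|X_2|-\delta n,
\end{equation}
and a set $E$ of pairs, none inside $X=X_1\cup X_2$. We require $E$ to contain all pairs inside $C$, and all but at most $n^{5/3}$ pairs between $C$ and $X_1$. A graph \emph{fits} the template if $E$ is the set of its edges that are not inside $X$.
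\end{df}

\begin{prop}\label{prop:templates}
For every $\delta>0$ and large $n$, there is a family of at most $2^{\delta n^2}$ $\delta$-templates such that every even-non-decomposable graph on $[n]$ fits one of them.
\end{prop}

The proof groups vertices with similar neighbourhoods, a familiar device in the enumeration of hereditary classes (see \cite{ABBM}).

\begin{proof}
Take $\eps$ small in terms of $\delta$, and $k$ large in terms of $\eps$. Each of the $2^{o(n^2)}$ graphs avoiding the three $L(k)$-absorbers of Lemma \ref{lem:absorber} receives its own template, with $X=C=\emptyset$. So let $G$ be even-non-decomposable, and let $W\subseteq[n]$ induce one of these absorbers. Neighbourhoods in this proof are taken in the original graph, and the \emph{distance} between $u$ and $v$ is $|N(u)\sd N(v)|$. A random choice gives a set $Z_0$ of at most $\sqrt n$ vertices that meets $N(u)\sd N(v)$ for all $u,v$ at distance at least $n^{2/3}$.

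\emph{The gadgets.} Take a maximal family of disjoint $k$-sets $B_1,\dots,B_t$, each a clique or an independent set with pairwise distances at least $\eps n$. By Ramsey's theorem, no $4^k$ uncovered vertices have pairwise distances at least $\eps n$. So every uncovered vertex is within distance $\eps n$ of one of at most $4^k$ vertices.

Next choose disjoint sets $Z_1,\dots,Z_t$ outside $W\cup Z_0$, each of size at most $\eps^2k-2$, such that the vertices of $B_i$ have distinct neighbourhoods in $Z_i$. This can be done one set at a time. At most $\eps^2n+o(n)\le\eps n/2$ vertices are ever unavailable, so a random choice of $Z_i$ fails with probability at most $k^2(1-\eps/2)^{\eps^2k-3}<1$.

Take the vertices of $W\cup Z_0\cup\dots\cup Z_t$ out of every $B_i$, and then discard the pairs $(B_i,Z_i)$ with $|B_i|<\eps k$. The remaining pairs are disjoint $(k,\eps)$-gadgets. Let $X$ be the union of their sets $B_i$. It contains all but at most $2\eps n$ of the vertices that were originally covered.

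\emph{The template.} Remove greedily inside the set of vertices that lie outside $W$, $Z_0$ and the gadgets, and then apply Lemma \ref{lem:twins} with $Z_0$. This reduces that set to a clique $C$ with pairwise distances below $n^{2/3}$. If $C\neq\emptyset$, fix $c_0\in C$ and put $X_1=X\cap N(c_0)$. Otherwise put $X_1=X$. Let $X_2=X\setminus X_1$, and let $E$ be the set of edges of $G$ not inside $X$. The conditions on $E$ hold.

The set $E$ is determined by the neighbourhoods of the vertices outside $X$. So the number of possibilities for $(X_1,X_2,C,E)$ is at most
\[
2^{O_k(n)}\cdot2^{2\eps n^2}\cdot\Big(\sum_{i\le\eps n}\binom ni\Big)^n\le2^{\delta n^2/2}.
\]

\emph{The size of $C$.} Suppose that $|C|<|X_1|+2|X_2|-7\eps n$. Then $|X|>3\eps n$, so we can reserve some gadgets whose sets $B_i$ have total size $2\eps n+O(1)$. Continue the removal as follows, for as long as $C$ has at least $6k$ vertices and more than $3kn^{2/3}$ unreserved gadgets are unused. Pick $3k$ vertices of $C$ with equal parity. In some unused, unreserved gadget they all have the same neighbours as $c_0$. Apply Lemma \ref{lem:gadget} to this gadget.

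If we stopped for lack of gadgets, we would have deleted at least $|X_1|+2|X_2|-6\eps n-o(n)$ vertices of $C$, which is impossible. So fewer than $6k$ vertices of $C$ survive. At most $\eps n+o(n)$ vertices now lie outside $W$ and the unused gadgets, and Lemma \ref{lem:finish} shows that $G$ is even-decomposable. This contradiction proves \eqref{eq:template}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
Let $\rho=\max\{p^{3/4},1-p\}$. A copy of $K_4$ with $n-4$ isolated vertices is even-non-decomposable. By Lemma \ref{lem:obstruction} with $Q=[n]$, so is every graph with an even number of edges whose non-edges lie inside $[h]$. These examples give the lower bound.

By \eqref{eq:template}, every $\delta$-template satisfies
\[
|E|\ge\tfrac12|C|(|C|+2|X_1|)-o(n^2)\ge\tfrac12(|X_1|+2|X_2|)(3|X_1|+2|X_2|)-3\delta n^2\ge\tfrac32|X|^2-3\delta n^2.
\]
Since $p\le\rho^{4/3}$ and $1-p\le\rho$, the probability of fitting it is at most
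\[
\rho^{\binom n2-\binom{|X|}2+|E|/3}\le\rho^{\binom n2-\delta n^2}.
\]
Sum over the family in Proposition \ref{prop:templates} and let $\delta\to0$.
\end{proof}

\subsection{Orderings with prescribed parities}\label{sec:order}

Fix $p\in(0,1)$. An $m$-vertex graph is \emph{$p$-quasirandom} if, uniformly over all vertex sets $S$ and $T$, the number of adjacent pairs in $S\times T$ is $p|S||T|+o(m^2)$. We use the following standard consequences (see \cite{CGW}).
\begin{itemize}
\item The property passes to induced subgraphs of order $\Omega(m)$, and survives the addition of $o(m)$ vertices.
\item Every set of $\Omega(m)$ vertices contains an induced copy of any fixed graph.
\item For each $S$, all but $o(m)$ vertices have $p|S|+o(m)$ neighbours in $S$.
\item All but $o(m^2)$ pairs $a,a'$ satisfy $|N(a)\sd N(a')|=(2p(1-p)+o(1))m$.
\item Any two vertices of degree $\Omega(m)$ are joined by a path with at most three edges.
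\end{itemize}

The next theorem amounts to finding an acyclic orientation with prescribed out-degree parities. Its conditions on $t$ are clearly necessary. Gravier, Petiteau and Sivignon \cite{GPS} study other classes of graphs in which these conditions suffice; see also Kir\'aly and Kisfaludi-Bak \cite{KK}.

\begin{thm}\label{thm:order}
Let $H$ be a $p$-quasirandom graph on $m$ vertices with minimum degree $\Omega(m)$. Let $t\colon V(H)\to\mathbb F_2$ satisfy $\sum_xt(x)\equiv e(H)$. Suppose that there are distinct vertices $u,v$ with $t(u)\equiv\deg(u)$ and $t(v)=0$. Then $V(H)$ has an ordering in which the number of later neighbours of each vertex $x$ has parity $t(x)$.
\end{thm}

We use the blow-up lemma, with restrictions on the images of two vertices. Two disjoint $N$-sets form an \emph{$(\eps,\delta)$-super-regular pair} if each vertex has more than $\delta N$ neighbours in the other set, and the density between any two subsets of size more than $\eps N$, one from each set, exceeds $\delta$.

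\begin{lem}[Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS,KSS2}]\label{lem:blowup}
For all $s,\Delta$ and $\delta>0$ there is $\eps>0$ such that the following holds for large $N$. Let $V_1,\dots,V_s$ be $N$-sets that are pairwise $(\eps,\delta)$-super-regular in a graph $\Gamma$. Let $J$ be an $s$-partite graph with parts of size $N$ and maximum degree at most $\Delta$. Then $J$ embeds in $\Gamma$ with its $i$th part mapped onto $V_i$. Moreover, for two given vertices of $J$, the images can be required to lie in given subsets, of size at least $\delta N$, of the corresponding sets $V_i$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Let the minimum degree be at least $\theta m$. Call $x$ a \emph{source} if $t(x)\equiv\deg(x)$, and a \emph{sink} if $t(x)=0$.

\emph{Step 1: obtaining many sources and sinks.} We may put a source $x$ first in the ordering and delete it. On the remaining vertices, this changes the set $A$ of sources to $A\sd N(x)$ and leaves the sinks unchanged. We may also put a sink $x$ last, delete it, and add $1$ to $t$ on $N(x)$. This has the same effect with sources and sinks exchanged. Both operations preserve the condition on $\sum t$.

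If $|A|\le\theta m/2$, deleting any source leaves $\Omega(m)$ sources. If $|A|>\theta m/2$, all but $o(m)$ sources have $\Omega(m)$ non-neighbours in $A$, and deleting any of these leaves $\Omega(m)$ sources. The same holds for sinks. So we can delete a source other than $v$, then a sink, and then at most $14$ further sources, to reach the following situation: there are $\Omega(m)$ sources and $\Omega(m)$ sinks, and the number of vertices is $3r$ with $5\mid r$.

\emph{Step 2: a labelling.} We claim that the vertices can be labelled $w_i,x_i,y_i$ ($i\in[r]$) so that, whenever the indices lie in $[r]$,
\begin{enumerate}
\item[(a)] $x_i$ is adjacent to $y_i$, $w_i$ and $w_{i+1}$, and $y_i$ is adjacent to $w_{i-1}$ and $w_{i+2}$;
\item[(b)] there are no edges between $\{x_i,y_i\}$ and $\{x_j,y_j\}$ if $1\le|i-j|\le4$;
\item[(c)] $x_1$ is a source and $x_{r-1}$ is a sink.
\end{enumerate}
Divide the labels into $15$ equal classes, by letter and by index modulo $5$. Divide the vertices into corresponding classes. To do so, put the $o(m)$ vertices with fewer than $(1-p)m/2$ non-neighbours in a $w$-class, and distribute the others at random. Between two classes that have letters in $\{x,y\}$ and different residues, let $\Gamma$ consist of the non-edges of $H$. Between any other two classes, let it consist of the edges of $H$.

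By quasirandomness and Chernoff's bound for the hypergeometric distribution, there is a fixed $\delta>0$ such that, with high probability, all pairs of classes are $(o(1),\delta)$-super-regular in $\Gamma$, and sources and sinks each make up at least a $\delta$ proportion of every class. The pairs in (a) and (b) form a graph $J$ of bounded degree, so Lemma \ref{lem:blowup} gives the labelling.

\emph{Step 3: the ordering.} We give each vertex a time, and order the vertices by time. The vertex $w_i$ has time $i$, and $x_i$ has time $i-\frac14$ or $i+\frac54$. The vertex $y_i$ is either \emph{early}, with time $i-1\pm\frac12$, or \emph{late}, with time $i+2\pm\frac12$. It precedes $x_i$ exactly when it is early. The times of $x_i$ and $y_i$ lie in $[i-\frac32,i+\frac52]$. So by (b), adjacent vertices never have the same time, and the later neighbours of $x_i$ and $y_i$ depend only on the times of these two vertices. Call a vertex \emph{correct} if its number of later neighbours has the required parity.

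For $i<r$, the neighbours of $x_i$ between its two possible times are exactly $w_i$ and $w_{i+1}$. So its correctness does not depend on its own time, and holds for exactly one of the choices ``early'' and ``late'' for $y_i$. Make this choice. By (c), $y_1$ is late, since then $x_1$ at time $\frac34$ precedes all its neighbours. Similarly $y_{r-1}$ is early, since then $x_{r-1}$ at time $r+\frac14$ follows all its neighbours. Let $y_r$ be early as well.

Each $y_i$ now has two possible times, with exactly one neighbour, $w_{i-1}$ or $w_{i+2}$, between them. Choose the time that makes it correct. Do the same for $x_r$, whose only neighbour between its two times is $w_r$. For $i<r$, changing the time of $x_i$ changes the correctness of $w_i$ and $w_{i+1}$, and of no other vertex. So for $i=1,\dots,r-1$ in turn, we can choose the time of $x_i$ to make $w_i$ correct. Finally $w_r$ is correct, because the numbers of later neighbours sum to $e(H)\equiv\sum_xt(x)$.
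\end{proof}

We will have to delete vertices of small degree before applying Theorem \ref{thm:order}. The next lemma lets us keep many sources while doing so.

\begin{lem}\label{lem:refresh}
Let $H$ be a $p$-quasirandom graph on $m$ vertices, and let $A,U\subseteq V(H)$ with $|A|=\Omega(m)$ and $|U|=O(1)$. There are non-adjacent $a,a'\in A\setminus U$, with the same neighbours in $U$, such that for each parity one of $H-U$ and $H-U-\{a,a'\}$ has at least $p(1-p)m/2$ vertices of that parity.
\end{lem}

\begin{proof}
Some $\Omega(m)$ vertices of $A\setminus U$ have the same neighbours in $U$. Choose non-adjacent $a,a'$ among them with $|N(a)\sd N(a')|=(2p(1-p)+o(1))m$. Each vertex of $(N(a)\sd N(a'))\setminus U$ has different parities in the two graphs.
\end{proof}

\subsection{Uniform distribution \texorpdfstring{$G(n,\frac12)$}{G(n,1/2)}}\label{sec:uniform}

In this subsection we prove Theorem \ref{thm:count}. Put $M=\binom nh2^{\binom h2}=2^{n^2/8+O(n)}$. Call a graph $G$ on $[n]$ \emph{balanced} if there is a partition $[n]=X\cup Y$ such that $|X|=n/2+o(n)$, the graph $G[X]$ is $\frac12$-quasirandom, and only $o(n^2)$ non-edges meet $Y$.

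\begin{lem}\label{lem:stability}
All but $o(M)$ even-non-decomposable graphs on $[n]$ are balanced.
\end{lem}

\begin{proof}
Fix $\gamma>0$ and apply Proposition \ref{prop:templates} with $\delta$ small in terms of $\gamma$. The templates with $|X|<(\frac12-3\delta)n$ account for at most $2^{\delta n^2+(1/2-3\delta)^2n^2/2}=o(M)$ graphs.

In the other templates, \eqref{eq:template} gives $|X|\le(1+\delta)n/2$ and $|C|+|X_1|\ge2|X|-\delta n\ge(1-7\delta)n$. So at most $8\delta n^2$ non-edges meet $Y=[n]\setminus X$. At most $2^{n^2/8+\delta n^2}$ graphs fit each such template. By Chernoff's bound and a union bound, the error in the definition of quasirandomness for $G[X]$ exceeds $\gamma n^2$ for at most an $e^{-cn^2}$ proportion of them, where $c>0$ depends only on $\gamma$. For small $\delta$, these number $o(M)$ in total. Now let $\gamma$ tend to zero slowly.
\end{proof}

The next proof uses a case of \cite[Lemma 2.11]{JY}: if an induced copy of $P$ is complete to two adjacent odd vertices, then some removal inside these six vertices deletes at least five of them.

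\begin{lem}\label{lem:clean}
Every balanced even-non-decomposable graph $G$ can be written as $K_Q+H$, where $|Q|=n-o(n)$ and the non-isolated vertices of $H$ induce a $\frac12$-quasirandom graph of order $n/2+o(n)$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:star}
\text{no removal deletes $\Omega(n)$ more vertices from $Y$ than from $X$.}
\end{equation}
Otherwise the surviving sets satisfy $|X'|\ge|Y'|+\beta n$ for some fixed $\beta>0$. Let $\eps=\beta/10$. For large $k$ there is a $(k,\eps)$-gadget with $|B|=k$ and $|Z|=\lceil\log_2k\rceil$. By quasirandomness, all but $o(n)$ vertices of $X'$ can be partitioned into one $L(k)$-absorber and induced copies $(B_i,Z_i)$ of this gadget. Then $(1-3\eps)\sum|B_i|\ge|X'|-5\eps n\ge|Y'|+5\eps n$, so Lemma \ref{lem:finish} gives a contradiction.

Take a maximal matching among the non-edges that meet $Y$, and let $Z$ be its vertex set. We claim that $|Z|=o(n)$. Only $o(n)$ pairs of the matching lie inside $Y$, by \eqref{eq:star}, since greedy removal inside $Y$ deletes a vertex of each such pair. Suppose that the matching has $\alpha n$ pairs $yx$ with $y\in Y$ and $x\in X$, for some fixed $\alpha>0$.

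While at least $\alpha n/2$ of these pairs are intact, choose two intact pairs $yx,y'x'$ and five remaining vertices of $Y$, all at random. With probability $\frac12+o(1)$, the nine vertices are distinct and their only non-edges are $yx$, $xx'$ and $x'y'$. Fix such a choice. Three of the five vertices have equal parity. After removing one of them if they are even, we have two adjacent odd vertices that are complete to the copy of $P$ on $\{y,x,x',y'\}$. By the result quoted above we can remove at least five vertices, at most two of them from $X$. This can be repeated $\Omega(n)$ times, contrary to \eqref{eq:star}. The claim follows.

By maximality, $Y\setminus Z$ is a clique whose non-neighbours all lie in $Z$. Apply Lemma \ref{lem:twins} to $Y\setminus Z$ and $Z$. By \eqref{eq:star}, a set $C\subseteq Y\setminus Z$ of size $n/2+o(n)$ survives. In the original graph, the vertices of $C$ have a common closed neighbourhood $Q\supseteq[n]\setminus Z$. They are therefore isolated in $H=G+K_Q$. Moreover, $H[X\setminus Z]$ is the complement of $G[X\setminus Z]$, and only $o(n)$ vertices lie outside $C\cup(X\setminus Z)$.
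\end{proof}

Fix $\theta\in(0,1/100)$ so small that $\Lambda=\sum_{i<\theta n}\binom ni$ satisfies $n\Lambda\le2^{n/100}$ for large $n$. Call a non-isolated vertex of $H$ \emph{high} if its degree in $H$ is at least $\theta n$, and \emph{low} otherwise. We now prove the near-converse of Lemma \ref{lem:obstruction}.

\begin{lem}\label{lem:exact}
Let $G=K_Q+H$ be as in Lemma \ref{lem:clean}, and let $d=\lfloor|Q|/2\rfloor$. If $H$ has $m$ high and $j$ low vertices, then
\[
m+\lceil j/3\rceil\le d+1.
\]
If equality holds, then $H$ has fewer than $\theta n$ odd vertices, and it has none if $j=0$.
\end{lem}

\begin{proof}
In this proof, adjacency and parity refer to $H$, while removals are admissible in $G$. If $|Q|$ is odd, first remove an isolated vertex that lies in $Q$. Thus $|Q|=2d$. Call the isolated vertices in $Q$ \emph{spare}. The degrees of a vertex in $G$ and in $H$ differ in parity exactly when it lies in $Q$, so the following removals are admissible.
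\begin{itemize}
\item A \emph{single move} at an odd vertex $v$. If $v\in Q$, remove $v$ and then a spare vertex. If $v\notin Q$, remove $v$ together with a spare vertex, and then another spare vertex.
\item A \emph{double move} at adjacent even vertices $u,v$. If both lie in $Q$, remove them together. If, say, $u\notin Q$, remove $u$ and make a single move at $v$.
\end{itemize}
Each move lowers $d$ by one. As we make moves, vertices keep the labels high and low, except that a low vertex loses its label when it becomes isolated. We update $m$, $j$ and $d$, and define the \emph{surplus} $s=m-d-1$. Initially $j$ and $|s|$ are $o(n)$. During any $o(n)$ moves, spare vertices remain available, and the high vertices induce a quasirandom graph of minimum degree $\Omega(n)$.

\emph{Claim.} No sequence of $o(n)$ moves leads to a state with $j=s=0$ in which some vertex is odd.

\emph{Proof of Claim.} In such a state $e(H)\equiv\binom{2d}2\equiv d=m-1\pmod2$. Apply Theorem \ref{thm:order} to the high vertices, with $u$ odd and with $t=1$ except at one vertex $v\ne u$. Make single moves along the resulting ordering for as long as $d\ge2$. The vertex $v$ comes last, so each move is made at an odd vertex. There are always $d+1$ high vertices. Hence there are at least $d-1\ge1$ spare vertices, and at least two if the next vertex lies outside $Q$. When $d=1$, the graph $G$ has at most two edges, and Lemma \ref{lem:basic}(i) completes an even decomposition. This is a contradiction. $\Box$

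The claim gives the assertion about $j=0$. Call a state \emph{rich} if it has at least $\theta n$ odd vertices. It remains to reach a contradiction when $s+\lceil j/3\rceil\ge1$, and when $s+\lceil j/3\rceil\ge0$ and the state is rich.

Call a high vertex \emph{safe} if all its neighbours have degree more than $10$. At most $10j=o(n)$ high vertices are unsafe. If the initial state is not rich, make a double move at two adjacent safe even vertices $a,a'$ with $|N(a)\sd N(a')|\ge n/5$. The state becomes rich, $j$ is unchanged, and $s$ falls by one. So in both cases we may assume that the state is rich and $s+\lceil j/3\rceil\ge0$.

We proceed in rounds, each of which involves at most five non-isolated vertices. Every round can be made to end in a rich state. Indeed, apply Lemma \ref{lem:refresh} to the non-isolated part of $H$, with $U$ the set of vertices involved and $A$ the set of safe odd vertices. If necessary, begin the round with single moves at $a$ and $a'$. These moves change neither $s$ nor the parities in $U$. Since $a$ and $a'$ are safe, they also do not change which vertices the round isolates.

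While $j>0$, perform the first available round in the following list.
\begin{enumerate}
\item Suppose that some low vertex is odd. Make a single move at such a vertex $v$ of least degree. If this isolates a vertex, then that vertex had degree one, and hence so did $v$. So at most one vertex becomes isolated.
\item Suppose that two low vertices are adjacent. Make a double move at such a pair $u,v$, chosen with $\deg(u)$ least. If this isolates a vertex, then that vertex, being even, had neighbourhood $\{u,v\}$, and hence $\deg(u)=2$. Again at most one vertex becomes isolated.
\item Otherwise the low vertices are even and independent. Take a shortest path from an odd vertex to a low vertex. It is induced, it has at most five vertices, and only its first vertex is odd. Make single moves along it, stopping before its low end. Only the last deleted vertex can have low neighbours, so no vertex becomes isolated. The low end is now odd.
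\end{enumerate}
A round of type 1 or 2 raises $s$ by one and lowers $j$ by one, two or three. A round of type 3 changes neither, and is followed by a round of type 1. So after $o(n)$ moves we reach a rich state with $j=0$ and $0\le s=o(n)$.

While $s>0$, perform the following round. Take a triangle of odd vertices, and make a single move at one of them and then a double move at the other two. This lowers $s$ by one. We end in a rich state with $j=s=0$, contrary to the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Lemmas \ref{lem:stability} and \ref{lem:clean}, all but $o(M)$ even-non-decomposable graphs arise from pairs $(Q,H)$ to which Lemma \ref{lem:exact} applies. Put $r=d-\lceil j/3\rceil$ and $g=h-r$, so that $0\le g=o(n)$.

Fix $g\ge1$. There are $n^{O(g)}$ choices for $Q$ and $j$, and at most $(n\Lambda)^j$ choices for the low vertices and their neighbourhoods. For each $m$ there are at most $\binom nh$ choices for the set of high vertices. The cases $m\le r$ give at most $2\cdot2^{\binom r2}$ graphs on that set in total. If $m=r+1$, there are at most $\Lambda$ choices for the set of odd vertices, and at most $2^{\binom r2}$ graphs on $r+1$ vertices with given degree parities. As $j+1\le4g$ and $\binom h2-\binom r2\ge gn/3$, the number of pairs with $g\ge1$ is at most
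\[
\sum_{g\ge1}n^{O(g)}(n\Lambda)^{4g}2^{-gn/3}M=o(M).
\]

If $g=0$, then $d=h$ and $j=0$. So $|Q|\ge2h$, and $H$ either has at most $h$ non-isolated vertices, or has $h+1$ non-isolated vertices and all degrees even. Conversely, by Lemma \ref{lem:obstruction}, every pair with these properties and with $e(H)\equiv h\pmod 2$ gives an even-non-decomposable graph.

We count these pairs. There is one choice of $Q$ for even $n$, and there are $n+1$ for odd $n$. Only $o(M)$ graphs $H$ have fewer than $h$ non-isolated vertices. There are $2^{\binom h2}$ graphs on a given $h$-set, and equally many graphs with all degrees even on a given $(h+1)$-set. In each of these two families, adding a fixed triangle shows that exactly half of the members have $e(H)\equiv h$. In a random member of either family each degree is binomial, possibly conditioned on being even, so almost all members have all their degrees between $1$ and $n/3$. Since $\binom n{h+1}=(1+o(1))\binom nh$, each $Q$ has $(1+o(1))M$ choices of $H$, and almost all of them have maximum degree at most $n/3$.

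Finally, pairs with this degree bound give distinct graphs. Indeed, if $K_Q+H=K_{Q'}+H'$ with $Q\ne Q'$, then $H+H'=K_Q+K_{Q'}$ has a vertex of degree at least $n-2$.
\end{proof}

\subsection{The sharp threshold}\label{sec:threshold}

In this subsection we prove Theorem \ref{thm:threshold}. For a graph $F$, let $F^*$ be its $2$-core, and let $\tau(F)$ be its number of tree components, including isolated vertices. Put
\[
\sigma(F)=|V(F)|-|V(F^*)|-2\tau(F).
\]

\begin{lem}\label{lem:sparse}
Let $e(G)$ be even and $\ell\ge1$. Suppose that $F=\overline G$ has maximum degree at most $\ell$, at most $\ell$ triangles, and at least $2\ell$ components isomorphic to $P$. If $\sigma(F)\ge4\ell+2$, then $G$ is even-decomposable.
\end{lem}

\begin{proof}
Reserve $2\ell$ components isomorphic to $P$. The rest of $F$ is a graph $F_0$ with $\sigma(F_0)\ge2$, whose order has the same parity as that of $G$. Until $F_0$ has no edges, make the following removals. They are described in $F_0$ and are admissible in $G$.
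\begin{itemize}
\item If the order is odd, remove an isolated vertex. If there is none, remove any even vertex, and call the step \emph{exceptional}.
\item If the order is even, remove a leaf. If there is none, remove any odd vertex. If there is no odd vertex, remove both ends of an edge.
\end{itemize}
Some step is exceptional. Otherwise leaves and isolated vertices are removed alternately until $F_0$ has no leaf. These removals change $\sigma$ by $-1$ and $+1$ respectively, so $\sigma(F_0)\ge1$ at that point. But a graph without leaves has $\sigma\le0$.

After the last exceptional step, $F_0$ has at most $\ell$ isolated vertices. From then on, removing one vertex at even order isolates at most one vertex, and the next step, if there is one, removes an isolated vertex. Removing both ends of an edge isolates only vertices that formed a triangle with it. So we finish with at most $2\ell+1$ isolated vertices, and Lemma \ref{lem:paths} applies.
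\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
The two conditions are necessary by Lemma \ref{lem:obstruction} with $Q=[n]$. For sufficiency, let $c=n(1-p)$ and $F=\overline G\sim G(n,c/n)$. If $c\ge10^5$, then $G$ is even-non-decomposable with probability $O(n^{-2})$, by \cite[Theorem 2.23]{JY}. Passing to a subsequence, we may therefore assume that $c\to c_0<\infty$. All statements below hold with high probability.

If $c_0<1$, then $e(F)<h$. If $c_0\ge1$, standard first and second moment estimates show that $F$ has maximum degree at most $\log n$, at most $\log n$ triangles, and $\Omega(n)$ components isomorphic to $P$. By Lemma \ref{lem:sparse}, it suffices to show that $e(F)<h$ or $\sigma(F)\ge5\log n$.

Suppose that $c_0>1$, and let $u\in(0,1)$ satisfy $u=e^{-c_0(1-u)}$. Then $\tau(F)=(u-c_0u^2/2+o(1))n$ by \cite{ER}, and $|V(F^*)|=((1-u)(1-c_0u)+o(1))n$ by \cite{Pit}. Hence $\sigma(F)=((c_0-1)u+o(1))n$.

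Suppose that $c_0=1$. Every graph satisfies $e(F)-e(F^*)=n-|V(F^*)|-\tau(F)$, and so
\[
\sigma(F)\ge2e(F)-n-2e(F^*).
\]
If $\eps\to0$ and $\eps^3n\to\infty$, the $2$-core of $G(n,(1+\eps)/n)$ has $O(\eps^2n)$ edges \cite{Luc}. By monotonicity, $e(F^*)=O(\eps^2n)$ with $\eps=\max\{c-1,n^{-0.3}\}$. If $\eps=c-1$, then $2e(F)-n=(1+o(1))\eps n$, and we are done. Otherwise $e(F^*)=O(n^{0.4})$. Since $e(F)$ takes each value with probability $O(n^{-1/2})$, we have $|2e(F)-n|\ge n^{0.45}$, and again we are done.
\end{proof}

\section{Even-degenerate graphs}\label{sec:deg}

In this section we prove Theorem \ref{thm:degenerate}. We begin with a consequence of Theorem \ref{thm:order}.

\begin{lem}\label{lem:deg}
A $p$-quasirandom graph $G$ on $n$ vertices with minimum degree $\Omega(n)$ is even-degenerate if it has an even vertex.
\end{lem}

\begin{proof}
Let $u$ be even. Choose two other vertices $z,z'$ that have at least two common neighbours, and are adjacent exactly when $e(G)$ is odd. On $H=G-\{z,z'\}$, let $t(x)$ be the parity of $|N_G(x)\cap\{z,z'\}|$. Then $\sum_xt(x)\equiv e(H)$ and $t(u)\equiv\deg_H(u)$, and $t$ vanishes at the common neighbours. Delete the vertices of $H$ in the order given by Theorem \ref{thm:order}.
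\end{proof}

Let $\mathcal A$ be the event that $e(G)$ is even and some component is a single edge. Let $\mathcal B$ be the event that all vertices are odd, except for one isolated vertex if $n$ is odd. Janzer and Yip \cite[Section 3]{JY} noted that both events prevent even-degeneracy for $n\ge4$. Under $\mathcal B$ no edge can ever be deleted. Under $\mathcal A$ the single edge must be left until last, which is impossible since the number of edges stays even. We show that all other causes of failure are negligible.

\begin{proof}[Proof of Theorem \ref{thm:degenerate}]
By Fourier inversion, the probability that a given set $T$ of even size is the set of odd vertices is
\begin{equation}\label{eq:parity}
2^{-n}\sum_{S\subseteq[n]}(-1)^{|S\cap T|}(1-2p)^{|S|(n-|S|)}=(1+o(1))2^{1-n}.
\end{equation}
Hence $\PP(\mathcal B)=(1+o(1))\alpha_n$. A given pair forms a component with probability $pq^{2n-4}$, and conditional on this $e(G)$ is even with probability $\frac12+o(1)$. Two such components occur with probability $O(n^4q^{4n})$. So $\PP(\mathcal A)=(1+o(1))n^2pq^{2n-4}/4$. Also $\PP(\mathcal A\cap\mathcal B)=o(q^{2n})$ by \eqref{eq:parity}. It remains to show that, outside an event of probability $o(q^{2n})$, the graph $G$ is even-degenerate unless $\mathcal A$ or $\mathcal B$ holds.

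Fix a small $\theta\in(0,pq)$. Call a vertex \emph{low} if its initial degree is less than $\theta n$, and \emph{high} otherwise. Call a graph \emph{rich} if it has at least $\theta n/3$ even vertices. For $i\le3$, the probability that $i$ given vertices are low is at most $(e^{\delta}q)^{in}$, where $\delta\to0$ as $\theta\to0$. Given the edges at two vertices, \eqref{eq:parity} applied to the other $n-2$ vertices shows that $G$ fails to be rich with probability at most $e^{\delta n}2^{-n}$. By Chernoff's bound, $G$ is $p$-quasirandom, with error at most $n^{7/4}$, with probability $1-e^{-\Omega(n^{3/2})}$. So for small $\theta$, outside an event of probability $o(q^{2n})$, the graph $G$ is $p$-quasirandom, has at most two low vertices, and is rich if it has two. Assume this, and that neither $\mathcal A$ nor $\mathcal B$ holds.

\begin{itemize}
\item Case 1: $G$ is rich and no component is a single edge. A low vertex $y$ is either isolated or within distance two of a high vertex. So a shortest path from an even vertex to $y$ has at most six vertices. It is induced and only its first vertex is even, so we can delete its vertices in order. By Lemma \ref{lem:refresh}, we can keep the graph rich by first deleting two more even vertices if necessary. Do this for each low vertex, and then apply Lemma \ref{lem:deg}.

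\item Case 2: $G$ is rich and some component is a single edge. Its ends are the two low vertices. As $\mathcal A$ fails, the rest of $G$ has an even number of edges. By Lemma \ref{lem:deg}, the rest can be reduced to at most two vertices. These span no edge, so they can be deleted too.

\item Case 3: $G$ is not rich. Then there is at most one low vertex. If some high vertex is even, deleting it makes the graph rich, and we continue as in Case 1. Otherwise, as $\mathcal B$ fails, there is a low vertex that is even and not isolated. Deleting it makes its neighbours even, and Lemma \ref{lem:deg} applies. \qedhere
\end{itemize}
\end{proof}

\section{Concluding remarks}

For fixed $p\ne1/2$ we have determined only the exponent of the probability that $G(n,p)$ is even-non-decomposable. An asymptotic formula would be of particular interest when $p^3<(1-p)^4$, since nearly empty graphs then outweigh the graphs of Theorem \ref{thm:count}. Our proof of Theorem \ref{thm:degenerate} needs both $G$ and its complement to be dense, so it does not cover the cases $p\to0$ and $p\to1$.

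\end{document}
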